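\documentclass{amsart}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Shrinking Yamabe solitons without the gradient hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complete shrinking Yamabe solitons of subexponential volume growth whose scalar curvature satisfies $R\ge\rho$ and $R\not\equiv\rho$, where $\rho$ is the soliton constant. The soliton is not assumed to be gradient or locally conformally flat. We show that it is rotationally symmetric, has positive sectional curvature, and is gradient up to a Killing field. Neither hypothesis can be dropped. In particular, in every dimension $n\ge 11$ we construct complete shrinking solitons with positive Ricci curvature and nonconstant scalar curvature which are neither gradient nor rotationally symmetric.
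\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the rotational symmetry of complete shrinking Yamabe solitons whose vector field is not known to be a gradient. All manifolds are connected and have dimension $n\ge3$.

\begin{defn}
A Riemannian manifold $(M,g)$ with a smooth vector field $X$ is a Yamabe soliton if, for some constant $\rho$,
\begin{equation}\label{eqn-ys}
\tfrac12\,\mathcal L_Xg=(R-\rho)\,g .
\end{equation}
It is a shrinker if $\rho>0$, and it is gradient if $X=\nabla f$. It has subexponential volume growth if the volume $V(r)$ of the ball of radius $r$ about a fixed point satisfies $\log V(r)=o(r)$ as $r\to\infty$.
\end{defn}

Equation \eqref{eqn-ys} describes the self-similar solutions of the Yamabe flow $\partial_tg=-Rg$. Daskalopoulos and Sesum \cite{DS} proved that a complete, locally conformally flat gradient soliton of positive sectional curvature is rotationally symmetric. The gradient case has since been settled. Cao, Sun and Zhang \cite{CSZ} showed that a nonconstant potential makes $g$ a warped product. Catino, Mantegazza and Mazzieri \cite{CMM} proved that a complete noncompact gradient soliton with nonconstant potential is rotationally symmetric if $\ric\ge0$ and $\ric>0$ at some point. Maeta \cite{M1} proved that a complete gradient shrinker with $R\ge\rho$ and $R\not\equiv\rho$ is rotationally symmetric about a critical point of its potential. Following work of He \cite{He}, he then classified all complete gradient solitons \cite{M2}.

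These results use the level sets of the potential to reduce \eqref{eqn-ys} to an ordinary differential equation. No such reduction is available for a general $X$. The rigidity theorems of \cite{MM} and \cite{PS}, which allow a general $X$, give conditions for $R$ to be constant. Our first result establishes rotational symmetry without a potential.

\begin{thm}[Rotational symmetry of shrinkers]\label{thm-main}
Let $(M,g,X)$ be a complete Yamabe shrinker with $R\ge\rho$, $R\not\equiv\rho$ and subexponential volume growth. Then, up to isometry,
$$M=\R^n,\qquad g=\phi(|x|)^{\frac4{n-2}}\,dx^2,\qquad X=\beta x+Jx,$$
where $\beta>0$ and $J$ is a skew-symmetric matrix. The field $\beta x$ is a gradient and $Jx$ is a Killing field.
\end{thm}

We assume no bound on the Ricci curvature, no upper bound on $R$, and no completeness of $X$. The noncompact shrinkers in the theorem of \cite{DS} satisfy our hypotheses: they have the form $dr^2+a(r)^2g_{S^{n-1}}$ with $a'>0$, and $R-\rho$ is a positive multiple of $a'$ (see \cite[Section 3]{DS}). Theorem \ref{thm-main} therefore characterizes exactly these solitons.

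\begin{cor}[Classification]\label{cor-class}
For a complete Yamabe shrinker with $R\ge\rho$ and $R\not\equiv\rho$, the following are equivalent:
\begin{enumerate}[i.]
\item the volume growth is subexponential;
\item $X$ is the sum of a gradient and a Killing field;
\item $g$ is a rotationally symmetric metric of positive sectional curvature on $\R^n$;
\item $\ric\ge0$.
\end{enumerate}
\end{cor}

The growth condition cannot be relaxed to exponential growth.

\begin{prop}\label{prop-exp}
For every $n\ge5$ there is a complete conformally flat shrinker on $\R^n$ with $R>\rho$ and bounded curvature, hence with at most exponential volume growth, which is not rotationally symmetric.
\end{prop}

In view of \cite{CMM}, one might expect the condition $R\ge\rho$ to be unnecessary when the Ricci curvature is positive. Our second main result shows that this is false, even if $R$ is almost equal to $\rho$. Thus the gradient hypothesis cannot be removed from the theorem of \cite{CMM}.

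\begin{thm}[Non-gradient shrinkers with positive Ricci curvature]\label{thm-ex}
For every $n\ge11$ and $\varepsilon>0$ there is a complete Yamabe shrinker on $\R^{n-2}\times S^2$, with bounded curvature and $\ric>0$, on which $R-\rho$ changes sign and $|R-\rho|\le\varepsilon\rho$. Its metric is not locally conformally flat, is not rotationally symmetric, and is not a gradient soliton for any potential.
\end{thm}

\begin{rem}
We do not claim that the dimensions $5$ and $11$ are optimal. We also leave open whether $R\ge\rho$ can be omitted from Theorem \ref{thm-main} when the sectional curvature is positive.
\end{rem}

In Section \ref{sec-zero} we show that $X$ has a zero, which identifies $M$ conformally with a domain in $\R^n$. In Section \ref{sec-cyl} we show that this domain is $\R^n$ and that $g$ is asymptotically cylindrical. Rotational symmetry follows in Section \ref{sec-rs}. Section \ref{sec-ex}, which is independent of the others, contains the proof of Theorem \ref{thm-ex}. Throughout,
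$$p=\frac{n+2}{n-2},\qquad c=\frac{4(n-1)}{n-2},\qquad k=\frac2{n+2},$$
so that $w^{4/(n-2)}g$ has scalar curvature $w^{-p}(-c\Delta w+Rw)$.

\section{The soliton vector field has a zero}\label{sec-zero}

In this section and the next we assume the hypotheses of Theorem \ref{thm-main}. We scale so that $\rho=1$, set $\sigma=R-1$, and denote by $d$ the distance from a fixed point. The formula for the variation of scalar curvature along a conformal field gives
\begin{equation}\label{eqn-sigma}
2(n-1)\Delta\sigma+X\sigma+2R\sigma=0 .
\end{equation}
Hence $\sigma>0$ by the strong maximum principle.

Let $\Phi_t$ be the flow of $-X$. Since $X|X|^2=2\sigma|X|^2$, its speed does not increase along orbits, so $\Phi_t$ is defined for all $t\ge0$. We have
$$\Phi_t^*g=w_t^{\frac4{n-2}}g,\qquad w_t=\exp\Big(-\frac{n-2}2\int_0^t\sigma\circ\Phi_{t'}\,dt'\Big).$$
Thus $w=w_t$ is strictly decreasing in $t$ and $w_0=1$. The scalar curvature of $\Phi_t^*g$ is $1+\sigma\circ\Phi_t$, and so
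\begin{equation}\label{eqn-w}
c\Delta w=Rw-w^p+k\,\partial_tw^p\ \ge\ w-w^p+k\,\partial_tw^p .
\end{equation}
The following estimate says that $w$ decays exponentially. It is an integral analogue of the hair-trigger effect for the Fisher--KPP equation \cite{AW}.

\begin{prop}\label{prop-decay}
There is $\kappa=\kappa(n)>0$ such that, for every sufficiently small $\theta>0$,
\begin{equation}\label{eqn-decay}
\sup_{T\ge1}\ e^{2\kappa T}\int_M w_T^2\,(1-w_1)^{1/2}\,e^{-2\theta d}\,dV<\infty .
\end{equation}
\end{prop}

\begin{proof}
Let $\epsilon=1-2^{1-p}$. By concavity, $w-w^p\ge\epsilon\min(w,1-w)$. Define $\kappa$ by $2k(1+p)\kappa=\epsilon/8$. For fixed $T\ge1$, consider the smooth, positive, bounded functions
$$A=1+\kappa\int_0^Te^{\kappa t}w\,dt,\qquad F=e^{-4\kappa T}+4\kappa\int_0^Te^{-4\kappa t}(1-w)\,dt,\qquad Q=A^2F^{1/2}.$$
Let $\tau(x)$ be the largest $t\in[0,T]$ with $w_t(x)\ge1/2$. We use \eqref{eqn-w}, integrate by parts in $t$, and note that $w^p\le w$ and $1-w^p\le p(1-w)$. This gives
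\begin{align*}
c\Delta A&\ge\epsilon\kappa\int_\tau^Te^{\kappa t}w\,dt-k\kappa A
\ \ge\ \epsilon\,(A-e^{\kappa\tau})_+-k\kappa A,\\
-c\Delta F&\ge4\epsilon\kappa\int_0^\tau e^{-4\kappa t}(1-w)\,dt-4kp\kappa F
\ \ge\ \epsilon\,(F-e^{-4\kappa\tau})_+-4kp\kappa F .
\end{align*}
At a point where $Q\ge6$ we have $A\ge2e^{\kappa\tau}$ or $F\ge2e^{-4\kappa\tau}$. Therefore the function $S=2\Delta A/A-\frac12\Delta F/F$ satisfies $cS\ge\epsilon/8$ where $Q\ge6$, and $cS\ge-\epsilon/8$ everywhere. With $\epsilon'=\epsilon/(8c)$ we obtain
$$QS\ge\epsilon'(Q-12).$$
The vector field $Z=Q\,(2\nabla\log A-\frac12\nabla\log F)$ satisfies
$$\operatorname{div}Z=Q\Big(S+2|\nabla\log A|^2+\tfrac14|\nabla\log F|^2\Big)\ge\epsilon'(Q-12)+\frac{|Z|^2}{3Q}.$$
Multiplying by $\eta^2$, with $\eta$ Lipschitz and compactly supported, and integrating, we find
$$\epsilon'\int_M(Q-12)\,\eta^2\,dV\le3\int_MQ\,|\nabla\eta|^2\,dV .$$
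Since $Q$ is bounded and $e^{-\theta d}\in L^2(M)$, we may take $\eta=e^{-\theta d}$ by approximation. If $6\theta^2\le\epsilon'$, then
$$\int_MQ\,e^{-2\theta d}\,dV\le24\int_Me^{-2\theta d}\,dV.$$
Finally, the monotonicity of $w$ gives $A\ge e^{\kappa T}w_T$ and $F\ge e^{-4\kappa}(1-w_1)$.
\end{proof}

\begin{prop}\label{prop-domain}
Up to isometry, $M$ is a domain $\Omega\subset\R^n$ containing $0$, with $g=\phi^{4/(n-2)}dx^2$ and $X=Lx$. Here $L=\beta I+J$, $\beta>0$, and $J$ is skew-symmetric.
\end{prop}

\begin{proof}
By \eqref{eqn-decay}, $\int_1^\infty e^{\kappa t}w_t(x)^2\,dt<\infty$ for almost every $x$. For such an $x$, monotonicity shows that $w_t(x)$ decays exponentially. So does the speed
$$|X|(\Phi_tx)=w_t(x)^{\frac2{n-2}}|X|(x),$$
and hence the orbit of $x$ converges to a zero $o$ of $X$.

The rest is the classical argument for contracting conformal flows; compare \cite{Al}. The maps $\Phi_t$ preserve each closed ball about $o$, and $\sigma$ has a positive minimum on such a ball. Hence $w_t\to0$ and $\Phi_t\to o$ locally uniformly. In particular $M$ is simply connected. The Weyl tensor satisfies
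$$|W|(x)=w_t(x)^{\frac4{n-2}}\,|W|(\Phi_tx)\to0 .$$
When $n=3$ the same holds for the Cotton tensor, with exponent $6$. Thus $g$ is locally conformally flat and has a developing map $D:M\to S^n$.

By Liouville's theorem, $D$ carries $X$ to a M\"obius field. If we put $D(o)$ at infinity, this field is $-\beta x+Jx+b$ with $\beta=\sigma(o)>0$. A translation removes $b$. After an inversion, $D(o)=0$ and $D\circ\Phi_t=e^{-tL}D$. It follows that $D$ omits $\infty$. Also $D$ is injective, because it is injective near $o$, each $\Phi_t$ is injective, and $\Phi_t\to o$.
\end{proof}

\section{The soliton is asymptotically cylindrical}\label{sec-cyl}

The purpose of this section is to show that $\Omega=\R^n$ and to find the behavior of $\phi$ at infinity. We start with a known consequence of completeness (see \cite{CHY}) and include its proof.

\begin{lem}\label{lem-blow}
We have $|x|^{n-2}\phi(x)\to\infty$ as $x$ leaves every compact subset of $\Omega$.
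\end{lem}

\begin{proof}
The function $v=|x|^{2-n}/\phi$ solves $c\Delta_gv=Rv$ away from $0$. As $R>0$, we have $c\Delta_gv^q\ge Rv^q$ for $q\ge1$. The Euclidean Sobolev inequality and conformal invariance give, for cutoffs $\eta$ supported in $\Omega\setminus\{0\}$,
$$\|\eta v^q\|^2_{L^{p+1}(g)}\le C\int\big(c|\nabla(\eta v^q)|^2+R\eta^2v^{2q}\big)\,dV\le C\int|\nabla\eta|^2v^{2q}\,dV.$$
By Moser iteration, for $x$ far from $0$ the value $v(x)$ is at most a constant times the $L^{p+1}(g)$ norm of $v$ on the unit $g$-ball about $x$. This norm tends to zero, since $v^{p+1}dV=|x|^{-2n}dx$ is integrable away from $0$.
\end{proof}

Set $\phi=d=+\infty$ outside $\Omega$. Then $\phi$ and $d$ are continuous as maps from $\R^n$ to $[0,\infty]$, and $\phi$ is superharmonic on $\R^n$. Hence $\R^n\setminus\Omega$ has measure zero, and $-c\Delta\phi\ge\phi^p$ on $\R^n$ in the sense of distributions. In the rest of this section, balls and derivatives are Euclidean. For $t\in\R$ let
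$$\phi_t(x)=e^{\frac{n-2}2\beta t}\,\phi(e^{tL}x).$$
Since $w_t=\phi_{-t}/\phi$ on $\Omega$ for $t\ge0$, the functions $\phi_t$ are nondecreasing in $t$.

For a ball $B$ of radius $r$, write $[f]_B$ for the mean of $f$ on $B$, and put $U(B)=r^{(n-2)/2}[\phi]_B$. Superharmonicity gives $\inf_B\phi\ge2^{-n}[\phi]_B$ and $[\phi]_{2B}\le[\phi]_B$. Testing $-c\Delta\phi\ge\phi^p$ with a cutoff in $2B$, we get
\begin{equation}\label{eqn-U}
U(B)^p\le r^{\frac{n+2}2}[\phi^p]_B\le C\,U(B),\qquad\text{and so}\qquad U(B)\le C .
\end{equation}
By completeness, the functions $\min(d,j)$ are Lipschitz on $\R^n$. Their gradients are bounded by $\phi^{2/(n-2)}$. We apply the Poincar\'e inequality to them and let $j\to\infty$. Since $d$ is bounded near $0$, we find that $d\in L^1_{loc}$ and
\begin{equation}\label{eqn-bmo}
\big[\,|d-[d]_B|\,\big]_B\le Cr\,[\phi^{\frac2{n-2}}]_B\le C\,U(B)^{\frac2{n+2}}\le C .
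\end{equation}
Thus $d\in BMO(\R^n)$. Comparing means along chains of balls of doubling radii gives
\begin{equation}\label{eqn-log}
[d]_{B_r(x)}\le C\ell\qquad\text{if }\ \ell\ge1,\quad |x|\le e^\ell,\quad e^{-\ell}\le r\le e^\ell .
\end{equation}

The volume growth hypothesis improves \eqref{eqn-U} by a power.

\begin{lem}\label{lem-morrey}
Let $\gamma=\frac1{2(p+1)}$. For each $\Lambda>0$ there is $C$ such that
$$U\big(B_{\epsilon|x|}(x)\big)\le C\epsilon^\gamma\qquad\text{whenever }\ 0<\epsilon\le\tfrac13,\quad \epsilon^\Lambda\le|x|\le\epsilon^{-\Lambda}.$$
Moreover, $\Omega=\R^n$.
\end{lem}

\begin{proof}
Let $B=B_{\epsilon|x|}(x)$, and define $t_j$ by $e^{\beta t_j}=(1+3\epsilon)^j$ for integers $0\le j\le1/\epsilon$. The balls $e^{t_jL}B$ lie in disjoint annuli, and $U(e^{t_jL}B)\ge U(B)$ by the monotonicity of $\phi_t$. By \eqref{eqn-log}, $d\le C\log(1/\epsilon)$ on at least half of each ball. By the lower bound for the infimum of $\phi$, this half has $g$-volume at least $U(B)^{p+1}/C$. Therefore
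$$U(B)^{p+1}\le C\epsilon\,V\big(C\log(1/\epsilon)\big)\le C\epsilon^{1/2}.$$

For fixed $x\ne0$, this estimate and \eqref{eqn-bmo} show that the means of $d$ on $B_{2^{-j}}(x)$ form a Cauchy sequence. Hence $d(x)<\infty$, that is, $x\in\Omega$.
\end{proof}

The functions $\phi_t$ are therefore smooth on $\R^n$, and the soliton equation reads
\begin{equation}\label{eqn-phi}
-c\Delta\phi_t=\phi_t^p+k\,\partial_t\phi_t^p,\qquad \partial_t\phi_t=\tfrac{n-2}2\,\beta\,\phi_t+Lx\cdot\nabla\phi_t .
\end{equation}

\begin{prop}\label{prop-cyl}
As $t\to\infty$, the functions $\phi_t$ converge in $C^1_{loc}(\R^n\setminus\{0\})$ to
$$\phi_\infty=\Big(\frac{(n-1)(n-2)}{|x|^2}\Big)^{\frac{n-2}4}.$$
\end{prop}

\begin{proof}
Let $\phi_\infty$ denote the increasing limit of $\phi_t$. The bounds \eqref{eqn-U} hold for each $\phi_t$ with the same constant, and so they hold for $\phi_\infty$. Thus $\phi_\infty$ is superharmonic and lies in $L^p_{loc}$. Integrating \eqref{eqn-phi} over $[t,t+1]$ and letting $t\to\infty$, we get
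\begin{equation}\label{eqn-lim}
-c\Delta\phi_\infty=\phi_\infty^p\ \text{ in distributions},\qquad \phi_\infty(x)=e^{\frac{n-2}2\beta t}\phi_\infty(e^{tL}x).
\end{equation}
The main point is to show that $\phi_\infty$ has no singularity other than $0$.

\smallskip
{\em Rate of convergence.} Let $K=\{1/2\le|x|\le2\}$ and $z_t=1-\phi_{t-1}/\phi_t$. At the point $e^{tL}x$ we have $w_t=\phi(x)/\phi_t(x)$ and $1-w_1=z_t(x)$, and the volume form pulls back to $\phi_t^{p+1}dx$. Restricting \eqref{eqn-decay}, with $T=t$, to $e^{tL}K$ therefore gives
$$\int_Kz_t^{1/2}\,e^{-2\theta d(e^{tL}x)}\,dx\le Ce^{-2\kappa t}.$$
By the John--Nirenberg inequality and \eqref{eqn-log}, for small $\theta$ and $t\ge1$,
$$\int_Ke^{2\theta d(e^{tL}x)}\,dx\le Ce^{C_1\theta t},$$
where $C_1$ does not depend on $\theta$. Choose $\theta$ with $C_1\theta\le\kappa$. The Cauchy--Schwarz inequality yields $\int_Kz_t^{1/4}\le Ce^{-\kappa t/2}$. Now $\phi_t-\phi_{t-1}=z_t\phi_t$, where $0\le z_t\le1$ and $\phi_t$ is bounded in $L^p(K)$. By H\"older's inequality and summation, there is $\kappa_1>0$ with
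$$\int_K(\phi_\infty-\phi_t)\,dx\le Ce^{-\kappa_1t}.$$

For $|x|=1$ and $\epsilon\le1/3$, take $t=C_2\log(1/\epsilon)$ with $C_2$ large. Lemma \ref{lem-morrey} gives
$$\epsilon^{\frac{n-2}2}[\phi_\infty]_{B_\epsilon(x)}\le U\big(e^{tL}B_\epsilon(x)\big)+C\epsilon^{-\frac{n+2}2}e^{-\kappa_1t}\le C\epsilon^\gamma .$$
By \eqref{eqn-U} for $\phi_\infty$ and the invariance in \eqref{eqn-lim}, there is $\alpha<\frac{n+2}2$ such that
\begin{equation}\label{eqn-alpha}
[\phi_\infty^p]_{B_r(x)}\le Cr^{-\alpha}\qquad\text{for small $r$, locally uniformly in }x\neq0 .
\end{equation}

\smallskip
{\em Regularity.} We use the Morrey space bootstrap of \cite{Ad}, \cite{Hed}, \cite{Pa}. Let $B$ be a ball whose closure omits $0$, and let $f=\phi_\infty^p1_B$. On $\frac12B$ we have $\phi_\infty\le C+C|x|^{2-n}*f$. Suppose that $\alpha>2$, and let $Mf$ be the maximal function of $f$. Splitting the convolution at radius $r$ gives
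$$|x|^{2-n}*f\le C\inf_{r>0}\,(r^2Mf+r^{2-\alpha})\le C\,(Mf)^{1-2/\alpha}.$$
The exponent $\vartheta=p(1-2/\alpha)$ is less than $1$, so Kolmogorov's inequality and \eqref{eqn-alpha} give $[(Mf)^\vartheta]_{B_r}\le Cr^{-\alpha\vartheta}$. Thus \eqref{eqn-alpha} holds with $p(\alpha-2)$ in place of $\alpha$. This step multiplies $\frac{n+2}2-\alpha$ by $p$. After finitely many steps, increasing $\alpha$ slightly if it equals $2$, we reach $\alpha<2$. The convolution is then bounded. Hence $\phi_\infty$ is locally bounded, and so smooth, away from $0$.

\smallskip
{\em Identification.} By the invariance in \eqref{eqn-lim}, $\phi_\infty$ is unbounded near $0$. Caffarelli, Gidas and Spruck \cite{CGS} proved that a positive $C^2$ solution of $-\Delta u=u^p$ on $\R^n\setminus\{0\}$ with a nonremovable singularity at $0$ is radial. The invariance then makes $\phi_\infty$ a multiple of $|x|^{-(n-2)/2}$, and the equation determines the constant. Finally, since $\phi_t\le\phi_\infty$, we may regard \eqref{eqn-phi} as a linear elliptic equation for $\phi_t$ whose coefficients are bounded on compact subsets of $\R^n\setminus\{0\}$, uniformly in $t$. Interior $W^{2,q}$ estimates give the $C^1$ convergence.
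\end{proof}

\section{Rotational symmetry and classification}\label{sec-rs}

We now complete the proof of Theorem \ref{thm-main} by reflection in spheres. Reflection arguments were introduced in the study of the Yamabe flow by Ye \cite{Ye}.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix a Euclidean ball $B=B_\lambda(z)$ with $\lambda<|z|$. For $x\notin B$ let
$$x^*=z+\frac{\lambda^2(x-z)}{|x-z|^2},\qquad \phi_t^*(x)=\Big(\frac\lambda{|x-z|}\Big)^{n-2}\phi_t(x^*).$$
Then $\phi_t^*$ also solves the first equation in \eqref{eqn-phi}, and $\phi_t^*\le\phi_\infty^*\le C|x-z|^{2-n}$.

We claim that $\phi_t^*\le\phi_t$ outside $B$ when $t$ is large. By Lemma \ref{lem-blow}, there is a large $r_1$ such that $\phi_t^*\le\phi\le\phi_t$ for all $|x|\ge r_1$ and $t\ge0$. Since $\phi_t(0)\to\infty$ and $\phi_t$ increases, the claim also holds on a fixed neighborhood of $0$. The identity
$$|x-z|^2|x^*|^2-\lambda^2|x|^2=(|z|^2-\lambda^2)(|x-z|^2-\lambda^2)$$
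shows that $\phi_\infty-\phi_\infty^*$ is positive outside $\bar B$ and has positive outward derivative on $\partial B$. Since $\phi_t=\phi_t^*$ on $\partial B$, Proposition \ref{prop-cyl} proves the claim on the remaining compact set.

On $\bar B_{r_1}(0)\setminus B$, the difference $\phi_t-\phi_t^*$ solves a linear equation with smooth coefficients which is parabolic in the time variable $-t$. Its boundary values are nonnegative for $t\ge0$. The maximum principle, applied from a large $t$ down to $t=0$, gives $\phi^*\le\phi$ outside $B$.

Take $z=j\nu$ and $\lambda=j-1/j$, where $\nu$ is a unit vector, and let $j\to\infty$. We obtain $\phi(x-2(x\cdot\nu)\nu)\le\phi(x)$ whenever $x\cdot\nu<0$. As $\nu$ is arbitrary, $\phi$ is radial. Hence $Jx$ is a Killing field and $\beta x$ is the gradient of a radial function.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-class}]
Clearly (iii) implies (iv). Bishop's theorem shows that (iv) implies (i), and Theorem \ref{thm-main} that (i) implies (ii).

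Assume (ii). By the theorem of \cite{M1} quoted in the introduction, $g=dr^2+a(r)^2g_{S^{n-1}}$ on $\R^n$, with a radial potential $f$. The soliton equation gives $f'=\beta a$ and $\sigma=R-\rho=\beta a'$, where $\beta=\sigma(0)>0$. We now argue as in \cite[Section 4]{DS}. By \eqref{eqn-sigma},
$$\big(a^{n-1}e^{\frac f{2(n-1)}}\sigma'\big)'<0\quad\text{for }r>0,\qquad \sigma''(0)<0 .$$
Hence $a''<0$ and $0<a'<1$ for $r>0$, and $a'''(0)<0$. The sectional curvatures $-a''/a$ and $(1-a'^2)/a^2$ are therefore positive, also at the origin.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-exp}]
We use the Barenblatt profile in the $n-1$ variables $y=(x_1,\dots,x_{n-1})$. Let
$$g=\frac{(n-1)(n-4)}{1+|y|^2}\,dx^2,\qquad X=\beta x,\qquad\beta=\frac{n+2}{n-4}.$$
This metric has bounded curvature. It is complete, because it dominates a multiple of $(1+|x|^2)^{-1}dx^2$. A metric $P^{-1}dx^2$ has scalar curvature $(n-1)(\Delta P-\frac{n+2}4|\nabla P|^2/P)$, so
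$$R=1+\frac\beta{1+|y|^2},\qquad \tfrac12\mathcal L_Xg=\frac\beta{1+|y|^2}\,g .$$
Thus \eqref{eqn-ys} holds with $\rho=1$. The set where $R$ is maximal is a line, so $g$ is not rotationally symmetric.
\end{proof}

\section{Non-gradient shrinkers with positive Ricci curvature}\label{sec-ex}

In this section we prove Theorem \ref{thm-ex}. Rotationally symmetric shrinkers are travelling waves on the cylinder; see \cite{DDKS}. Our examples are travelling waves of small amplitude which join two nearby metrics of constant scalar curvature. The difficulty is that $0$ lies in the continuous spectrum of the linearized operator, while the wave must decay fast enough to keep the Ricci curvature positive. Of the earlier notation we keep only $p$ and $c$.

\medskip
{\em The background metric.} Let $m=n-5\ge6$. We use coordinates $(x,\theta,s)\in\R^m\times\R^2\times\R$, and write $r=|x|$ and $\jx=(1+r^2)^{1/2}$. Let $g_\rho$ be the round metric on $S^2$ of scalar curvature $\rho$. The following warped product is of the type introduced by Nabonnand \cite{Na}.

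\begin{lem}\label{lem-back}
Let $h=\tau\jx^{-1/2}$. If $\tau>0$ is small and then $\rho$ is large, there are radial functions $U$ and $\kappa$ such that
$$g_0=\frac{dr^2}U+r^2g_{S^{m-1}}+e^{2h}(d\theta^2+ds^2)+e^{2\kappa}g_\rho$$
is smooth, has scalar curvature $\rho$, and satisfies $\ric\ge C^{-1}\jx^{-5/2}g_0$. Moreover, with $U_0=\frac12(1+\jx^{-1/2})$,
$$\kappa=O(\rho^{-1}\jx^{-2}),\qquad r^{-2}(U-U_0)=O(\rho^{-1}\jx^{-4}),$$
and each derivative improves these bounds by a factor $\jx^{-1}$.
\end{lem}

\begin{proof}
Put $W=3h+2\kappa$. The scalar curvature of $g_0$ is $\mathcal S(U,\kappa)+\rho e^{-2\kappa}$, where
\begin{align*}
\mathcal S(U,\kappa)={}&\frac{(m-1)(m-2)(1-U)}{r^2}-\Big(\frac{m-1}r+W'\Big)U'\\
&-\Big(2W''+\frac{2(m-1)}rW'+W'^2+3h'^2+2\kappa'^2\Big)U .
\end{align*}
Define $\kappa$ by $\rho e^{-2\kappa}=\rho-\mathcal S(U_0,0)$. It satisfies the stated bound. It remains to solve $\mathcal S(U_0+u,\kappa)=\mathcal S(U_0,0)$. This is a linear equation
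$$ru'+\alpha u=r^2f,$$
where $\alpha$ and $f$ are smooth and even, $\alpha=m-2+O(\tau+\rho^{-1})\ge3$, and $f=O(\rho^{-1}\jx^{-4})$. Its solution
$$u(r)=r^2\int_0^1t\,f(rt)\exp\Big(-\int_t^1\alpha(rt')\,\frac{dt'}{t'}\Big)dt$$
is smooth and even and satisfies the stated bound. The bounds on its derivatives for $r\ge1$ follow from the equation.

Let $g_U=dr^2/U+r^2g_{S^{m-1}}$. The Ricci tensor of $g_0$ is block diagonal. On $\R^m$ it equals
$$\ric_{g_U}-3(\nabla^2h+dh^2)-2(\nabla^2\kappa+d\kappa^2).$$
Its eigenvalues on $\R^3$ and on $S^2$ are, respectively,
$$-\Delta_{g_U}h-\langle\nabla W,\nabla h\rangle\qquad\text{and}\qquad\tfrac\rho2e^{-2\kappa}-\Delta_{g_U}\kappa-\langle\nabla W,\nabla\kappa\rangle .$$
The sectional curvatures of $g_{U_0}$ are $-U_0'/(2r)=\frac18\jx^{-5/2}$ and $(1-U_0)/r^2\ge C^{-1}\jx^{-2}$. A direct computation gives $-\Delta_{g_{U_0}}h\ge\frac\tau2\jx^{-5/2}$. The remaining terms are $O((\tau+\rho^{-1})\jx^{-5/2})$ on $\R^m$, are $O((\tau^2+\rho^{-1})\jx^{-5/2})$ on $\R^3$, and are bounded on $S^2$. The lemma follows.
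\end{proof}

Fix such $\tau$ and $\rho$, with $\rho$ so large that $(\kappa-h)'$ is comparable to $r\jx^{-5/2}$. Set
$$\mu=\frac\rho{n-1},\qquad q=\frac{p\mu}2,\qquad\gamma=\frac{m-1}2\ge\frac52 .$$
Let $\varrho$ be the radial arclength of $g_U$, and let $\omega=r^{m-1}e^W$. On functions of $(r,\theta,s)$, the Laplacian of $g_0$ is $\Delta_0+e^{-2h}(\Delta_\theta+\partial_s^2)$, where $\Delta_0=\omega^{-1}\partial_\varrho\,\omega\,\partial_\varrho$. We define
$$P_0=\Delta_0+e^{-2h}\Delta_\theta+\mu,\qquad P=P_0+e^{-2h}\partial_s^2+\partial_s .$$

\medskip
{\em The equation.} For a function $\zeta(r,\theta)$, let $g_\zeta$ be obtained from $g_0$ by multiplying the $ds^2$ term by $e^{-4\zeta}$ and the $g_\rho$ term by $e^{2\zeta}$. The volume form is unchanged, and $\partial_s$ is still a Killing field. By the warped product formula, the scalar curvature of $g_\zeta$ is $\rho+cV(\zeta)$, where
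\begin{equation}\label{eqn-V}
cV(\zeta)=\rho e^{-2\kappa}(e^{-2\zeta}-1)-4U(\kappa-h)'\,\partial_r\zeta-6|\nabla\zeta|^2 .
\end{equation}
We look for a soliton of the form
\begin{equation}\label{eqn-g}
g=(1+\psi)^{\frac4{n-2}}g_\zeta,\qquad X=2(n-1)\,\partial_s,\qquad\psi=\psi(r,\theta,s).
\end{equation}
Equation \eqref{eqn-ys} says that $R-\rho=c\,\psi_s/(1+\psi)$. This is equivalent to
\begin{equation}\label{eqn-psi}
P\psi+\mathcal N(\psi)=0,
\end{equation}
where
\begin{align*}
\mathcal N(\psi)&=\mathcal Q(\psi)-V(\zeta)(1+\psi)+e^{-2h}(e^{4\zeta}-1)\psi_{ss}+\big((1+\psi)^{p-1}-1\big)\psi_s,\\
\mathcal Q(\psi)&=\tfrac\rho c\big((1+\psi)^p-1-p\psi\big)=q\psi^2+O(\psi^3).
\end{align*}

\medskip
{\em The linear theory.} For $\lambda>0$, the essential spectrum of $-\Delta_0+\lambda e^{-2h}$ lies in $[\lambda,\infty)$. The bottom of its spectrum is continuous in $\lambda$ and lies in $[\lambda e^{-2\tau},\lambda)$. For the strict upper bound, use test functions on large annuli and the fact that $h$ decays more slowly than $r^{-2}$. We may thus fix $\lambda>\mu$ for which the bottom equals $\mu$. It is a simple isolated eigenvalue, with a radial eigenfunction $Y_0>0$.

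Choose $k_1,k_2,k_3\in\R^2$ with $|k_i|^2=\lambda$ and $k_1+k_2+k_3=0$. Let $\mathbb T$ be the hexagonal torus whose frequency lattice they generate. From now on, all functions are radial in $x$, defined for $\theta\in\mathbb T$, and invariant under the rotation of $\theta$ by $\pi/3$. Unmarked integrals are taken over $\R^m\times\mathbb T$ with respect to $\omega\,d\varrho\,d\theta$.

On rotation invariant functions, the first positive eigenvalue $\lambda$ of $-\Delta_\theta$ is simple, and the next is $3\lambda$. Hence, on $L^2$ functions with zero $\theta$-mean, $0$ is a simple isolated eigenvalue of $P_0$. Its eigenfunction is
$$Y=Y_0(r)\sum_{i=1}^3\cos(k_i\cdot\theta).$$
If $v\in L^2$ has zero $\theta$-mean, then for every $a\ge0$,
\begin{equation}\label{eqn-agmon}
\|\jx^av\|_{L^2}\le C_a\big(\|v\|_{L^2}+\|\jx^aP_0v\|_{L^2}\big).
\end{equation}
To see this, pair $P_0v$ with $\eta^2v$, where $\eta=\min(\jx,j)^a$, and note that $\lambda e^{-2h}-\mu-|\nabla\eta|^2/\eta^2$ is uniformly positive for large $r$. In particular, $Y$ and its derivatives decay faster than any power of $r$. Since $(\sum_i\cos k_i\cdot\theta)^3$ has mean $3/2$, we can scale $Y_0$ so that
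$$\Pi(qY^2)=1,\qquad\text{where}\quad\Pi f=\int fY\Big/\int Y^2 .$$
Let $H_0$ be the smooth radial solution of $(\Delta_0+\mu)H_0=0$ with $H_0(0)=1$.

We use the norms
$$\|f\|_{j,a}=\sup_{z\in\R^m}\langle z\rangle^a\|f\|_{H^j(B_1(z)\times\mathbb T\times\R)},$$
omitting the factor $\R$ for functions that do not involve $s$. Rotating the ball $B_1(z)$ shows that
\begin{equation}\label{eqn-rad}
\|f\|_{0,\gamma+a}\le C\|\jx^af\|_{L^2}.
\end{equation}
Conversely, $\|\jx^af\|_{L^2}\le C\|f\|_{0,a'}$ if $a'>a+\gamma+\frac12$.

Fix an integer $\ell\ge n$. Then $\|f_1f_2\|_{\ell,2\gamma}\le C\|f_1\|_{\ell,\gamma}\|f_2\|_{\ell,\gamma}$, whether or not the factors involve $s$. Let $\mathcal X$ and $\mathcal Y$ be the spaces of functions of $(r,\theta,s)$ with norms $\|\cdot\|_{\ell+2,\gamma}$ and $\|\cdot\|_{\ell,\gamma+3/2}$. Note that $2\gamma-1\ge\gamma+\frac32$.

\begin{lem}\label{lem-lin}
We have $H_0=O(\jx^{-\gamma})$, and the following hold.
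\begin{enumerate}[i.]
\item On functions $f(r,\theta)$ with $\Pi f=0$ and $\|f\|_{\ell,2\gamma}<\infty$, the operator $P_0$ has a linear right inverse $G_0$ with $\|G_0f\|_{\ell+2,\gamma}\le C\|f\|_{\ell,2\gamma}$. If also $\int fH_0=0$, then $\|G_0f\|_{\ell+2,\gamma+3/2}\le C\|f\|_{\ell,2\gamma}$.
\item There is a bounded linear map $G:\mathcal Y\to\mathcal X$ such that $P(aY+Gf)=f$ whenever $a\in H^{\ell+2}(\R)$ satisfies $a''+a'=\Pi f$.
\end{enumerate}
\end{lem}

\begin{proof}
The Fourier transform in $s$ turns $P$ into $P_\xi=P_0-\xi^2e^{-2h}+i\xi$. Suppose that $\xi^2\le\mu/2$ and $P_\xi w=f$, where $w$ and $f$ depend only on $r$. Put $y=\omega^{1/2}w$ and $K=\mu-\xi^2e^{-2h}\in[\mu/2,\mu]$. Then, for $\varrho\ge\varrho_0>0$,
$$y_{\varrho\varrho}+(K+i\xi)y=\omega^{1/2}f+O(\varrho^{-2})\,y.$$
So $E=|y_\varrho|^2+K|y|^2$ satisfies
\begin{equation}\label{eqn-E}
|E_\varrho|\le C(\varrho^{-3/2}+|\xi|)\,E+2\,\omega^{1/2}|f|\,E^{1/2}.
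\end{equation}
Taking $\xi=0$ and $f=0$, we see that every radial solution of $(\Delta_0+\mu)H=0$ is $O(r^{-\gamma})$ at infinity.

(i) By interior elliptic estimates, it suffices to prove the bounds with $0$ in place of $\ell+2$. We treat the $\theta$-mean of $f$ and the remainder separately. On the remainder we invert $P_0$ in the orthogonal complement of $Y$, and apply \eqref{eqn-agmon} and \eqref{eqn-rad} with $a=3/2$. This is allowed because $2\gamma>\gamma+2$. If $f$ depends only on $r$, take a second solution $H_1$ with $\omega(H_0\partial_\varrho H_1-H_1\partial_\varrho H_0)=1$, and set
$$G_0f=H_1\int_0^\varrho H_0f\,\omega\,d\varrho+H_0\int_\varrho^\infty H_1f\,\omega\,d\varrho .$$
This solution is regular at $0$ and is $O(r^{-\gamma})$. If $\int fH_0=0$, then both integrals are $O(r^{1-\gamma})$, so that $G_0f=O(r^{1-2\gamma})$.

(ii) Since $P_\xi-i\xi$ is self-adjoint, $P_\xi$ has an inverse on $L^2$ of norm at most $1/|\xi|$. For $\xi\ne0$ let
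$$G_\xi f=P_\xi^{-1}f-(i\xi-\xi^2)^{-1}(\Pi f)\,Y .$$
We claim that, uniformly in $\xi$,
\begin{equation}\label{eqn-lap}
\|G_\xi f\|_{0,\gamma}\le C\|f\|_*,\qquad\text{where}\quad\|f\|_*=\|\jx^{3/4}f\|_{L^2}.
\end{equation}
For $\xi^2\ge\mu/2$ this follows from \eqref{eqn-rad}. Let $\xi^2\le\mu/2$ and $w=P_\xi^{-1}f$.

Suppose first that $f$ has zero $\theta$-mean. Then $\|P_0w\|_{L^2}\le C\|f\|_{L^2}$, so $\|w-(\Pi w)Y\|_{L^2}\le C\|f\|_{L^2}$. Moreover,
$$i\xi\,\Pi w=\Pi f+\xi^2\,\Pi(e^{-2h}w)=\Pi f+O(|\xi|\,\|f\|_{L^2}).$$
As $(i\xi)^{-1}-(i\xi-\xi^2)^{-1}$ is bounded, \eqref{eqn-lap} follows from \eqref{eqn-rad}.

Suppose next that $f$ depends only on $r$, so that $\Pi f=0$. Choose $\varrho_0$ so small that the first Dirichlet eigenvalue of $-\Delta_0$ on $\{\varrho<\varrho_0\}$ exceeds $\mu+1$. Let $N=\sup_{\varrho\ge\varrho_0}E^{1/2}$, which is finite because $w\in H^2$. By the choice of $\varrho_0$, we have $\|w\|_{L^2(\varrho<\varrho_0)}\le C(N+\|f\|_*)$. Also $\int_{\varrho_0}^\infty\omega^{1/2}|f|\,d\varrho\le C\|f\|_*$. The imaginary and real parts of $\int\bar w\,P_\xi w=\int\bar wf$ then give
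$$|\xi|\int_{\varrho_0}^\infty E\,d\varrho\le C|\xi|\,\|w\|_{H^1}^2\le C\int|f||w|\le C\|f\|_*(N+\|f\|_*).$$
We integrate \eqref{eqn-E} from infinity, using Gronwall's inequality for the integrable coefficient $\varrho^{-3/2}$. This gives $N^2\le C\|f\|_*(N+\|f\|_*)$. Hence $N\le C\|f\|_*$, which proves \eqref{eqn-lap}.

Let $G$ be the Fourier multiplier with symbol $G_\xi$. By \eqref{eqn-lap} and Plancherel's theorem, $\|Gf\|_{0,\gamma}\le C\|f\|_{\mathcal Y}$. The Fourier transform of $PGf-f$ is
$$-\frac{1+i\xi e^{-2h}}{1+i\xi}\,(\Pi\hat f)\,Y,$$
so $\|PGf\|_{\ell,\gamma}\le C\|f\|_{\mathcal Y}$. Interior estimates show that $G:\mathcal Y\to\mathcal X$ is bounded. Finally, if $a''+a'=\Pi f$, the Fourier transform of $aY+Gf$ is $P_\xi^{-1}\hat f$.
\end{proof}

\medskip
{\em The two limits of the wave.} We need two solutions of \eqref{eqn-psi} which do not depend on $s$ and whose difference decays faster than $r^{-\gamma}$. The function $\zeta$ serves to arrange this.

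\begin{lem}\label{lem-static}
For small $\delta>0$ there are functions $\zeta,\psi_+,\psi_-$ of $(r,\theta)$ such that $\psi_\pm$ solve \eqref{eqn-psi}, $\zeta=O(\delta^2)$ in every norm $\|\cdot\|_{j,a}$, and
$$\|\psi_\pm\mp\delta Y\|_{\ell+2,\gamma}+\|\psi_+-\psi_--2\delta Y\|_{\ell+2,\gamma+3/2}\le C\delta^2 .$$
\end{lem}

\begin{proof}
Let $\mathcal D$ be the space of smooth functions of $(r,\theta)$ with compact support in $\{r>0\}$. For $f\in\mathcal D$, the linearized equation $V'(0)\zeta=f$ is, by \eqref{eqn-V},
$$4U(\kappa-h)'\,\partial_r\zeta+2\rho e^{-2\kappa}\zeta=-cf .$$
Recall that $(\kappa-h)'$ is comparable to $r\jx^{-5/2}$. So the solution which vanishes near $r=0$ decays, with all its derivatives, faster than any power of $r$.

The function
$$(P_0-2q)(YH_0)=2\langle\nabla Y,\nabla H_0\rangle-(p+1)\mu\,YH_0$$
has zero $\theta$-mean and does not vanish identically at $r=0$. On the other hand, $\int(P_0-2q)Y^2=(1-p)\mu\int Y^2\neq0$. Thus $(P_0-2q)(YH_0)$ and $(P_0-2q)Y^2$ are linearly independent. Integrating by parts, we can therefore find $\psi_1\in\mathcal D$ such that $V_1=P_0\psi_1$ satisfies
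$$\int(V_1-2q\psi_1)\,Y^2=0,\qquad\int(V_1-2q\psi_1)\,YH_0=1 .$$
Choose also $V_2\in\mathcal D$ with $\Pi V_2=1$, and let $\zeta_i$ be the rapidly decaying solutions of $V'(0)\zeta_i=V_i$.

With real parameters $\nu$ and $A$, put
$$\zeta=\delta\nu\zeta_1+\delta^2\zeta_2,\qquad\psi=\delta(AY+\nu\psi_1)+\delta^2v .$$
For $v=v(r,\theta)$, equation \eqref{eqn-psi} becomes $P_0v=F$, where
$$F=\delta^{-2}\big(V(\zeta)(1+\psi)-\mathcal Q(\psi)-\delta\nu V_1\big).$$
Measure $v$ by $\|\cdot\|_{\ell+2,\gamma}$ and $F$ by $\|\cdot\|_{\ell,2\gamma}$. Then $F$ is a smooth function of $(\delta,\nu,A,v)$ near $\delta=0$, and
$$F|_{\delta=0}=V_2-qA^2Y^2+\nu A\,(V_1-2q\psi_1)Y+\nu^2F_1$$
for a fixed function $F_1$. This does not involve $v$. By the implicit function theorem, the equation $v=G_0(F-(\Pi F)Y)$ has a solution depending smoothly on $(\delta,\nu,A)$, for small $\delta$ and $|\nu|,|A|\le2$.

Let $v_\pm$ and $F_\pm$ correspond to two values $A_\pm$, with the same $\delta$ and $\nu$. We impose the three conditions
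$$\Pi F_+=\Pi F_-=0,\qquad\int(F_+-F_-)H_0=0 .$$
At $\delta=0$ they read
$$1-A_\pm^2+\nu^2\,\Pi F_1=0,\qquad\nu(A_+-A_-)-q(A_+^2-A_-^2)\int Y^2H_0=0 .$$
The point $\nu=0$, $A_\pm=\pm1$ is a nondegenerate solution. So for small $\delta$ there is a solution with $\nu=O(\delta)$ and $A_\pm=\pm1+O(\delta)$. The first two conditions give $P_0v_\pm=F_\pm$. The third, together with Lemma \ref{lem-lin}(i), bounds $\|v_+-v_-\|_{\ell+2,\gamma+3/2}$.
\end{proof}

It remains to join $\psi_-$ to $\psi_+$. To leading order the wave is $A(s)Y$, where $A'=\delta^2-A^2$.

\begin{proof}[Proof of Theorem \ref{thm-ex}]
Let $\chi=\frac12(1+\tanh\delta s)$ and $\bar\psi=\psi_-+\chi(\psi_+-\psi_-)$. Since $\psi_\pm$ solve \eqref{eqn-psi},
\begin{align*}
P\bar\psi+\mathcal N(\bar\psi)={}&\mathcal Q(\bar\psi)-(1-\chi)\mathcal Q(\psi_-)-\chi\mathcal Q(\psi_+)\\
&+\big(e^{4\zeta-2h}\chi''+(1+\bar\psi)^{p-1}\chi'\big)(\psi_+-\psi_-).
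\end{align*}
The first line on the right equals $-\chi(1-\chi)(\psi_+-\psi_-)^2(q+O(\delta))$. The $H^\ell(\R)$ norm of $\sech^2\delta s$ is $O(\delta^{-1/2})$. Hence Lemma \ref{lem-static} gives
\begin{equation}\label{eqn-err}
P\bar\psi+\mathcal N(\bar\psi)=\delta^2\sech^2(\delta s)\,(Y-qY^2)+O(\delta^{5/2})\qquad\text{in }\mathcal Y .
\end{equation}
The leading term has norm $O(\delta^{3/2})$ and is annihilated by $\Pi$.

We look for $\psi=\bar\psi+a(s)Y+v$, with $v\in\mathcal X$ and with $a$ measured by
$$|a|_\delta=\|a\|_{H^{\ell+2}}+\delta^{-1}\|a'\|_{H^{\ell+1}}.$$
Set $\mathcal F(a,v)=-P\bar\psi-\mathcal N(\bar\psi+aY+v)\in\mathcal Y$. By Lemma \ref{lem-lin}(ii), it is enough to solve $v=G\mathcal F$ and $a''+a'=\Pi\mathcal F$.

Let $b=2\delta\tanh\delta s$. The operator $\partial_s+b$ has the right inverse
$$f\mapsto\sech^2(\delta s)\int_0^s\cosh^2(\delta s')\,f(s')\,ds'.$$
Its kernel is bounded by $4e^{-2\delta|s-s'|}$, so its norm on $L^2$ is at most $C/\delta$. Derivatives are estimated from the equation $a'=f-ba$. It follows that $(\partial_s+1)(\partial_s+b)$ has a right inverse $S$ with $|Sf|_\delta\le C\delta^{-1}\|f\|_{H^\ell}$. It therefore suffices to find a fixed point of the map
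$$\mathcal T(a,v)=\Big(S\big(\Pi\mathcal F+ba+(ba)'\big),\ G\mathcal F\Big).$$

We use the norm $\delta^{1/8}|a|_\delta+\|v\|_{\mathcal X}$ and work on the closed ball of radius $\delta^{11/8}$. On this ball $|a|_\delta+\|v\|_{\mathcal X}\le2\delta^{5/4}$. We have $\bar\psi=\frac12bY+O(\delta^2)$, while $\zeta$ and $\bar\psi_s$ are $O(\delta^2)$. Differentiating $\mathcal N$ term by term, and using the product estimate and $\|\dot a'\|_{H^{\ell+1}}\le\delta|\dot a|_\delta$, we get
$$D\mathcal F\,(\dot a,\dot v)=-q\,b\,\dot a\,Y^2+O\big(\delta^{5/4}|\dot a|_\delta+\delta\|\dot v\|_{\mathcal X}\big)\qquad\text{in }\mathcal Y .$$
Since $\Pi(qY^2)=1$, the leading term cancels $b\dot a$ in the first component of $\mathcal T$. Also $\|(b\dot a)'\|_{H^\ell}\le C\delta^2|\dot a|_\delta$. So the two components of $D\mathcal T(\dot a,\dot v)$ are bounded, in $|\cdot|_\delta$ and in $\mathcal X$ respectively, by
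$$C\big(\delta^{1/4}|\dot a|_\delta+\|\dot v\|_{\mathcal X}\big)\qquad\text{and}\qquad C\delta\big(|\dot a|_\delta+\|\dot v\|_{\mathcal X}\big).$$
Thus $\mathcal T$ has Lipschitz constant $O(\delta^{1/8})$ in our norm. By \eqref{eqn-err}, $\mathcal T(0,0)$ has norm $O(\delta^{3/2})$. For small $\delta$, the map $\mathcal T$ is therefore a contraction of the ball into itself. We obtain a solution $\psi$ of \eqref{eqn-psi}, which is smooth by elliptic regularity.

Lift $\psi$ and $\zeta$ from $\mathbb T$ to $\R^2$. Then \eqref{eqn-g} is a shrinker on $\R^{n-2}\times S^2$. By Sobolev embedding, $\psi$, $\zeta$ and their first two derivatives are bounded by $C\delta\jx^{-\gamma}$, and $\gamma\ge5/2$. Hence, for small $\delta$, the metric $g$ is complete, has bounded curvature, and has $\ric>0$ by Lemma \ref{lem-back}. Moreover $|R-\rho|\le C\delta$. Since $\psi\to\psi_\pm$ as $s\to\pm\infty$,
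$$\int_{-\infty}^\infty(R-\rho)\,ds=c\log\frac{1+\psi_+}{1+\psi_-}=2c\,\delta\,Y+O(\delta^2).$$
As $Y$ changes sign, so does $R-\rho$.

As $r\to\infty$, the curvature tensor of $g$ tends to that of the product of flat $\R^{n-2}$ with $(S^2,g_\rho)$, whose Weyl tensor is nonzero. So $g$ is not locally conformally flat, and in particular it is not rotationally symmetric. If $g$ were a gradient soliton, its potential would be nonconstant because $R$ is. The theorem of \cite{CMM} quoted in the introduction would then make $g$ rotationally symmetric, a contradiction.
\end{proof}

\end{document}
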